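\documentclass[a4paper,12pt]{amsart}
\calclayout
\usepackage[authoryear]{natbib}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\by}{{\bf y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Model selection with more parameters than observations]{Concentration of posterior model probabilities and normalized $L_0$ criteria when the true model has more parameters than observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bayesian and $L_0$ model selection when the true model may have far more parameters than the sample size $n$. For strongly log-concave models we bound every Bayes factor, above and below, by a product with one term per added or deleted parameter. The number of shared parameters does not enter. We then treat Gaussian graphical models on $p$ variables, comparing all graphs, decomposable or not, under an upper bound on the spectrum. The results cover spike-and-slab priors, $G$-Wishart priors and the extended BIC. For well-conditioned models of bounded degree, these criteria concentrate on the true graph once $n$ exceeds a multiple of $(\Gamma^2+\kappa^{-2})\log(np)$, where $\kappa$ is the weakest edge and $\Gamma$ is a stability constant. It is bounded for decomposable, spatial and weakly dependent models, which gives the optimal sample size, and it is always $O(\sqrt p)$. This worst case is real. For every $\delta>0$ and $p\ge n^{1+\delta}$ we construct well-conditioned models of degree at most 7, with edges of constant strength, whose true graph receives vanishing probability under the usual penalties. Full-likelihood criteria can therefore need a sample size almost linear in $p$ for graphs that can be recovered from $O(\log p)$ observations.
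\end{abstract}

\maketitle

Posterior model probabilities are reported as measures of confidence in a selected model, and an $L_0$ criterion such as the BIC can be normalized to play the same role. \citet{rossell} gave a frequentist justification for both. If the probability assigned to the optimal model tends to 1 in $L_1$, then the chance of selecting a wrong model vanishes at least as fast, and so do the family-wise type I and II error rates. That paper derived rates for Gaussian regression, where Bayes factors reduce to $F$ statistics, and noted that other models call for new bounds on their Bayes factors. The hard case is that of two models which differ in a few parameters but share very many. Laplace approximations treat each model separately, so their error grows with the shared dimension.

We make two contributions. The first is a general inequality that handles this case for strongly log-concave models. It reduces concentration, over the whole model space, to two quantities computed under the optimal model alone: the posterior means of its parameters, and the posterior means of the scores of the parameters it excludes. The second uses this reduction to determine how many observations Bayesian and $L_0$ methods need to select a Gaussian graphical model.

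In that problem $\by=(y_1,\ldots,y_n)$ consists of independent draws from $N(0,\Sigma)$ in $\mathbb R^p$. The goal is to find the graph $G^*$ whose edges are the non-zero off-diagonal entries of $K^*=\Sigma^{-1}$. However sparse $G^*$ is, its model has at least $p$ parameters, so $p\gg n$ is exactly the hard case. Let $\kappa$ be the smallest $|K^*_{ij}|$ over the edges. For bounded degree, order $\kappa^{-2}\log p$ observations are necessary \citep{wwr}, and they suffice for methods that regress each variable on the others \citep{misra}. One might expect criteria based on the full likelihood to do as well. We prove that they do on several broad classes of models (Theorem \ref{thm:pos}), and that in the worst case they need $n=p^{1+o(1)}$ observations (Theorems \ref{thm:pos} and \ref{thm:neg}).

We now review related work. For regression, \citet{rognon} sharpened the conditions of \citet{rossell}. Results for generalized linear models use Laplace approximations or quadratic expansions, and require the true dimension to be small relative to $n$; see \citet{barber}, \citet{hadj} and \citet{lilu}. Some restriction is to be expected. Many nuisance parameters can bias likelihood inference \citep{neyman}, and Wilks' theorem fails when their number is proportional to $n$ \citep{sur}.

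For graphical models, \citet{foygel} proved consistency of the extended BIC (EBIC) among decomposable graphs, when $p\log p\ll n$. \citet{niu} and \citet{leecao} proved Bayesian selection consistency among decomposable graphs, the latter allowing $p\gg n$. \citet{cao} treated directed graphs with a known ordering. In these settings the likelihood factorizes into low-dimensional terms. For general graphs, \citet{banerjee} obtained posterior contraction in Frobenius norm, which again needs $p\log p\ll n$. Results for general graphs with $p\gg n$ concern quasi-posteriors \citep{atchade} or point estimates under continuous penalties \citep{ravikumar,loh,gan}. Our stability constant is a variant of the constant $\kappa_\Gamma$ of \citet{ravikumar}, and we borrow their fixed-point argument. The use of a spectral bound to obtain strong concavity follows \citet{loh}. To our knowledge, no earlier result shows that the exact posterior or the EBIC concentrates over all graphs when $p\gg n$, or that they can fail on well-conditioned models of bounded degree.

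Section \ref{sec:approach} gives the general inequality. Section \ref{sec:conditions} derives necessary conditions and introduces our priors and assumptions for graphical models. Section \ref{sec:global} states the positive and negative results, and Section \ref{sec:discussion} discusses their limits. Auxiliary lemmas and all proofs are in the supplementary material that follows.

\section{Approach}
\label{sec:approach}

\subsection{Definitions and notation}

Let $\theta$ be a finite-dimensional parameter. Its coordinates in a set $J$ are subject to selection, and any others belong to every model. A model is a subset $\gamma\subseteq J$, with parameter space $\Theta_\gamma=\{\theta:\theta_j=0\text{ for } j\in J\setminus\gamma\}$. Both criteria that we study have the form
\begin{equation}
\Pi(\gamma\mid\by)=\frac{w(\gamma)Z_\gamma}{\sum_{\gamma'}w(\gamma')Z_{\gamma'}},\qquad
Z_\gamma=\begin{cases}\int_{\Theta_\gamma}e^{F(\theta)}d\theta &\text{(Bayes)},\\[2pt] \sup_{\theta\in\Theta_\gamma}e^{F(\theta)}&(L_0).\end{cases}
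\label{eq:crit}
\end{equation}
In the Bayesian case, $F$ is the log-likelihood plus the logarithm of a prior kernel common to all models, and $w(\gamma)$ is the prior model probability divided by the kernel's normalizing constant. In the $L_0$ case, $F$ is the log-likelihood and $-\log w(\gamma)$ is the penalty.

Fix a reference model $t$, in practice the true or Kullback-Leibler optimal one. Let $Q_t$ be the distribution on $\Theta_t$ with density proportional to $e^F$ in the Bayesian case, and the point mass at the maximizer of $F$ on $\Theta_t$ in the $L_0$ case. Write $E_t$ for expectation under $Q_t$, and define
\[
m_j=E_t(\theta_j)\quad (j\in t),\qquad g_j=E_t\{\partial_jF(\theta)\}\quad (j\in J\setminus t).
\]
We call $g_j$ the \emph{averaged score} of the excluded parameter $j$. Expectation over the data is denoted by $E_{f^*}$.

\subsection{$L_1$ convergence}

The next result is deterministic. It holds for every dataset, whether or not any model is well specified. Its only assumption is the following.
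\begin{enumerate}[leftmargin=*,label=(\Alph*)]
\item The restriction of $F$ to $\Theta_{\gamma\cup t}$ is twice continuously differentiable, and the eigenvalues of its negative Hessian lie in $[\mu,L]$, where $\mu>0$.
\end{enumerate}
In the Bayesian case define
\begin{align*}
r_j^+&=\sqrt{2\pi/\mu}\;e^{g_j^2/(2\mu)}, & r_j^-&=\sqrt{2\pi/L}\;e^{g_j^2/(2L)} && (j\notin t),\\
r_j^+&=e\sqrt{L/(2\pi)}\;e^{-\mu m_j^2/2}, & r_j^-&=e^{-L/(2\mu)}\sqrt{e\mu/(2\pi)}\;e^{-Lm_j^2/2} && (j\in t).
\end{align*}
In the $L_0$ case keep only the last factor in each of these four expressions.

\begin{thm}
\label{thm:general}
Under Condition (A),
\[
\prod_{j\in\gamma\triangle t}r_j^-\;\le\;\frac{Z_\gamma}{Z_t}\;\le\;\prod_{j\in\gamma\triangle t}r_j^+,
\]
where $\gamma\triangle t$ is the symmetric difference.
\end{thm}

The shared parameters affect these bounds only through $g_j$ and $m_j$, however many there are. The proof views a Bayes factor as a marginal density, as in the Savage-Dickey ratio \citep{dickey}, and uses the concavity of marginals in place of an approximation. Since the bounds are products, they can be summed over the model space exactly.

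\begin{cor}
\label{cor:general}
Suppose that (A) holds for every $\gamma\subseteq J$ and that $w(\gamma)=\omega^{|\gamma|}$. Let $R^\pm=\omega\sum_{j\notin t}r_j^\pm+\omega^{-1}\sum_{j\in t}r_j^\pm$. Then
\[
\frac{R^-}{1+R^-}\le 1-\Pi(t\mid\by)\le R^+.
\]
\end{cor}

Indeed, $1/\Pi(t\mid\by)$ lies between $1+R^-$ and $e^{R^+}$. Hence $\Pi(t\mid\by)\to1$ in $L_1$ if $R^+\to0$ in probability, and only if $R^-\to0$ in probability. By Proposition 1 of \citet{rossell}, the most probable model differs from $t$ with probability at most $2E_{f^*}\{1-\Pi(t\mid\by)\}$.

\section{Conditions for consistency}
\label{sec:conditions}

\subsection{Necessary conditions}

Suppose that $\mu$ and $L$ are both of order $n$, and that the penalty $\eta=\log(1/\omega)$ is at least a large multiple of $\log(n|J|)$. By Corollary \ref{cor:general}, the two conditions
\begin{equation}
\max_{j\notin t}g_j^2\le c_1n\eta,\qquad \min_{j\in t}m_j^2\ge c_2\eta/n
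\label{eq:iff}
\end{equation}
suffice for concentration when $c_1$ is small and $c_2$ is large. They are necessary when $c_1$ is large and $c_2$ is small. They thus extend Theorem 1 and Conditions C1-C2 of \citet{rossell} to models of arbitrary dimension, within the class (A).

The second condition in \eqref{eq:iff} is a familiar bound on signal strength. The first is where nuisance parameters matter. In well-specified Gaussian regression, $g_j$ is essentially centered and of order $\sqrt n$. In other models it has a bias, which can be much larger.

\subsection{Priors and penalties for graphical models}

Let $\cS_G$ be the space of symmetric $p\times p$ matrices that vanish outside the diagonal and the edges of a graph $G$. We allow all graphs, with no bound on their size or degree. Fix $b\ge2$, $a\ge0$, $\lambda\ge0$ and $\tau\in(0,\infty]$. The joint prior on $G$ and $K\in\cS_G$ is proportional to
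\begin{equation}
w(G)\,\det(K)^{a/2}\exp\Big(-\lambda\tr K-\sum_{i<j}\frac{K_{ij}^2}{2\tau}\Big)\,\mathbf 1\{0\prec K\preceq bI\}.
\label{eq:prior}
\end{equation}
The $L_0$ criterion is $w(G)$ times the supremum of the likelihood over $K\in\cS_G$ with $0\prec K\preceq bI$. Some bound on $K$ is needed there, since for $p>n$ the likelihood of dense graphs is unbounded. In both cases we assume that
\[
\omega_-\le w(G+e)/w(G)\le\omega_+\qquad\text{for every graph $G$ and non-edge $e$}.
\]

Three standard choices are covered. Taking $a=0$ and $w(G)=\omega^{|G|}$, where $|G|$ is the number of edges, gives a discrete version of the spike-and-slab prior of \citet{wang}. Taking $a\ge1$, $\lambda=1/2$ and $\tau=\infty$ gives the $G$-Wishart prior with shape $a+2$ and identity scale \citep{roverato}, conditioned on $K\preceq bI$. There $w(G)$ includes an intractable normalizing constant, but by Lemma \ref{lem:wishart} this changes $\omega_\pm$ by a factor of at most $3(a+p+2)$. Finally, the EBIC of \citet{foygel} with tuning parameter $\xi_0$ has $\omega_\pm=n^{-1/2}p^{-2\xi_0}$.

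\subsection{Conditions on model complexity and prior sparsity}

Write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the spectral, Frobenius and entrywise maximum norms. Let $P$ be the orthogonal projection onto $\cS_{G^*}$, which sets the non-edge entries to zero. Define
\begin{equation}
HW=P(\Sigma W\Sigma)\quad (W\in\cS_{G^*}),\qquad \cJ=H^{-1}P,\qquad \Gamma=\sup_{V=V',\ \|V\|\le1}\|\cJ V\|.
\label{eq:gamma}
\end{equation}
Up to a factor, $H$ is the Fisher information of the true model. If the sample covariance moves from $\Sigma$ in direction $V$, the maximum likelihood estimate under $G^*$ moves in direction $-\cJ V$. So $\Gamma$ measures the stability of that estimate in spectral norm. Let $d\ge1$ bound the degrees of $G^*$, and set $\kappa=1$ if $G^*$ has no edges. For a constant $C_0$, consider the following conditions.
\begin{enumerate}[leftmargin=*]
\item[(B1)] The eigenvalues of $K^*$ lie in $[2/b,\,b/2]$.
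\item[(B2)] $n\ge C_0\,\Gamma^2d^4\log(np)$.
\item[(C1)] $\omega_+\le(np)^{-C_0}$.
\item[(C2)] $n\kappa^2\ge C_0\log(1/\omega_-)$.
\end{enumerate}
None of them limits the total number of edges, and no irrepresentability condition is imposed. The next result bounds $\Gamma$.

\begin{prop}
\label{prop:gamma}
Assume (B1).
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item For every graph, $4/b^2\le\Gamma\le b^2\sqrt p$.
\item If $G^*$ is decomposable, then $\Gamma\le b^2d$.
\item Let $\dist$ be the graph distance in $G^*$. For some $c>0$ depending only on $b$,
\[
\Gamma^2\le b^4d\,\max_i\sum_k\exp\{-c\dist(i,k)/d\}.
\]
\item If the matrix of off-diagonal partial correlations has spectral norm at most $1/(12\sqrt{d+1})$, then $\Gamma\le b^2\sqrt d$.
\end{enumerate}
\end{prop}

Part (iii) covers lattices, bands and all other graphs whose balls grow polynomially with the radius. Part (iv) places no restriction on the graph.

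\section{Global rates for graphical models}
\label{sec:global}

\subsection{Concentration on the true graph}

\begin{thm}
\label{thm:pos}
There is a constant $C_0$, depending only on $(a,b,\lambda,\tau)$, such that under (B1), (B2), (C1) and (C2) both the posterior and the normalized $L_0$ criterion satisfy
\[
E_{f^*}\{1-\Pi(G^*\mid\by)\}\le\frac1{np}.
\]
\end{thm}

\begin{cor}
\label{cor:pos}
Fix $d$ and $(a,b,\lambda,\tau)$. Assume (B1) and (C1), and that $\log(1/\omega_-)=O(\log(np))$. Then $\Pi(G^*\mid\by)\to1$ in $L_1$ in each of the following cases, for a large enough constant $C$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item The graph is decomposable, or has uniformly polynomial growth, or the model satisfies Proposition \ref{prop:gamma}(iv), and $n\ge C\kappa^{-2}\log(np)$.
\item The graph is arbitrary and $n\ge C(p+\kappa^{-2})\log(np)$.
\end{enumerate}
\end{cor}

Part (i) allows $p$ to be exponential in $n$. When $p\ge n$, its sample size is optimal up to a constant, because order $\kappa^{-2}\log p$ observations are needed even to locate a single edge \citep{wwr}.

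\subsection{Failure on well-conditioned graphs of bounded degree}

The term $p$ in Corollary \ref{cor:pos}(ii) may look like a weakness of the proof. It is essentially sharp.

\begin{thm}
\label{thm:neg}
For every $\delta\in(0,1/4]$ there are $b_0<\infty$ and $\kappa_0>0$ with the following property. Fix $b\ge b_0$ and any $(a,\lambda,\tau)$, consider either the posterior or the normalized $L_0$ criterion, and let $n\to\infty$ with $p\ge n^{1+\delta}$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item There are matrices $K^*$ with eigenvalues in $[2/b_0,b_0/2]$, degrees at most $7$ and $\kappa\ge\kappa_0$ such that $E_{f^*}\Pi(G^*\mid\by)\to0$ whenever $\log(1/\omega_-)\le n^{2\delta/3}$.
\item Add to this model one isolated edge of strength $n^{-1/2+\delta/4}$. Then $E_{f^*}\Pi(G^*\mid\by)\to0$ for $w(G)=\omega^{|G|}$ and every sequence $\omega=\omega_n>0$.
\end{enumerate}
In both cases the most probable graph differs from $G^*$ with probability tending to $1$.
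\end{thm}

Take $p$ polynomial in $n$. Then Part (i) covers the EBIC for any fixed $\xi_0$, and any prior whose inclusion odds are at least a fixed negative power of $p$. Part (ii) shows that no choice of a per-edge penalty is a general remedy. Yet the estimator of \citet{misra} recovers $G^*$ in both cases. The models are well specified, and the failure of the $L_0$ criterion shows that the prior is not to blame.

The mechanism is of Neyman-Scott type. Estimating the parameters of the true model leaves a bias of order $1/n$ near each vertex. The score of a non-edge responds to these biases through a vector of weights with bounded $\ell_2$ norm. Sampling noise is governed by that norm, but bias is governed by the $\ell_1$ norm, which on a tree-like graph can be close to $\sqrt p$. The averaged score is then close to $\sqrt p$ as well, and the first condition in \eqref{eq:iff} fails. In the construction only $n^{1+\delta}$ vertices are not isolated, so $\Gamma^2=O(n^{1+\delta})$. The exponent of $\Gamma$ in (B2) therefore cannot be lowered.

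\section{Discussion}
\label{sec:discussion}

For strongly log-concave models, concentration is decided by posterior means and averaged scores under the optimal model. For Gaussian graphical models this has two consequences. Bayesian and EBIC graph selection attain the optimal sample size on decomposable, spatial and weakly dependent models, even though they search over all graphs. But sparsity and a bounded spectrum do not by themselves justify these criteria when $p\gg n$. They can put almost all their mass on wrong graphs in problems that nodewise methods solve easily.

Our results have several limits. They assume an upper bound $b$ on the spectrum, and the penalty required in (C1) depends on it. We have not optimized the power of $d$ in (B2). We show that the dependence on $\Gamma$ is necessary for one family of models, not for every model with large $\Gamma$. Finally, Theorem \ref{thm:neg} concerns the priors \eqref{eq:prior}. A prior designed to cancel first-order bias might do better, and we do not know whether any prior attains the logarithmic sample size on all well-conditioned graphs of bounded degree.

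\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S.\arabic{equation}}

\section*{Supplementary material}

Section \ref{sec:aux} states the auxiliary results. The sections after it prove the main results and then the lemmas. Throughout, $C$ and $c$ are positive constants that depend only on $(a,b,\lambda,\tau)$, and also on $\delta$ in Section \ref{sec:proofneg}. They never depend on $C_0$.

\section{Auxiliary results}
\label{sec:aux}

\subsection*{A1. $G$-Wishart normalizing constants}

\begin{lemma}
\label{lem:wishart}
Let $a\ge1$, and let $I_G$ be the integral of $\det(K)^{a/2}e^{-\tr K/2}$ over the positive definite matrices in $\cS_G$. For every non-edge $e$,
\[
\{3(a+p+2)\}^{-1}\le I_G/I_{G+e}\le1.
\]
\end{lemma}

\subsection*{A2. A smooth majorant of the likelihood}

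Let $S=n^{-1}\sum_iy_iy_i'$ and $\langle V,W\rangle=\tr(VW)$. Let $\varphi$ be the $C^2$ function on $\mathbb R$ that equals $\log$ on $[1/b,b]$ and is quadratic on each side of this interval. Then $-\varphi''\in[b^{-2},b^2]$, and $\varphi\ge\log$ on $(0,b]$. For every symmetric $K$ put
\begin{gather*}
F(K)=\frac n2\{\tr\varphi(K)-\langle S,K\rangle\}-\pi(K),\\
\pi(K)=\lambda\tr K+\sum_{i<j}\frac{K_{ij}^2}{2\tau}-\frac a2\tr\varphi(K).
\end{gather*}
In the $L_0$ case take $\pi=0$ and $a=0$. The gradient of $\tr\varphi(K)$ is the matrix $\varphi'(K)$. The eigenvalues of its Hessian are divided differences of $\varphi'$ \citep[Theorem V.3.3]{bhatia}, so they lie in $[-b^2,-b^{-2}]$. Hence (A) holds for all graphs, with
\[
\mu=n/(2b^2),\qquad L=(n+a)b^2+1/\tau\le Cn.
\]
This is true both in the Frobenius norm and in the coordinates $(K_{ij})_{i\le j}$.

From now on $Z_G$, $Q_G$, $E_G$, $g_e$ and $m_e$ refer to this $F$. Let $Z_G^0$ be the corresponding quantity for the actual criterion, dropping the constant factor in the Gaussian density. The actual log-integrand is at most $F$, with equality on $\cK=\{K:b^{-1}I\preceq K\preceq bI\}$. Therefore
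\begin{equation}
Q_G(\cK)\,Z_G\le Z_G^0\le Z_G.
\label{eq:sandwich}
\end{equation}
For a non-edge $e=\{i,j\}$ of $G^*$, the averaged score is
\begin{equation}
g_e=(n+a)E_{G^*}\varphi'(K)_{ij}-nS_{ij}.
\label{eq:score}
\end{equation}

\subsection*{A3. Linearization under a correct graph}

Assume (B1). Let $G\supseteq G^*$ have degrees at most $d$, and define $P$, $H$ and $\cJ$ as in \eqref{eq:gamma}, with $G$ in place of $G^*$. In the Frobenius inner product $H\succeq4/b^2$, so $\cJ$ is self-adjoint with norm at most $b^2/4$. Also $\|W\|\le(d+1)\|W\|_{\max}$ for $W\in\cS_G$. Put
\[
\eps=\sqrt{\log(np)/n},\qquad \xi(K)=\tfrac2nP\nabla F(K),\qquad R(\Delta)=\varphi'(K^*+\Delta)-\Sigma+\Sigma\Delta\Sigma.
\]
For $\Delta\in\cS_G$ and $K=K^*+\Delta$,
\begin{equation}
\xi(K)=P(\Sigma-S)-H\Delta+P\{R(\Delta)-\tfrac2n\nabla\pi(K)\}.
\label{eq:xi}
\end{equation}
Strong concavity gives
\begin{equation}
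\|K-\tilde K\|_F\le b^2\|\xi(K)-\xi(\tilde K)\|_F\qquad(K,\tilde K\in\cS_G).
\label{eq:mono}
\end{equation}
We always have $\|R(\Delta)\|_F\le C\|\Delta\|_F$. If $\|\Delta\|\le1/b$, then $K\in\cK$ and
\begin{equation}
R(\Delta)=\Sigma\Delta K^{-1}\Delta\Sigma,\qquad\|R(\Delta)\|\le b^3\|\Delta\|^2,\qquad\|\nabla\pi(K)\|\le C.
\label{eq:rem}
\end{equation}

\begin{lemma}
\label{lem:lin}
Suppose that $d\eps\le c$, for a small enough $c$. With probability at least $1-(np)^{-3}$, the entries of $S-\Sigma$, $\cJ(S-\Sigma)$ and $\Sigma\cJ(S-\Sigma)\Sigma$ are at most $C\eps$ in absolute value. For such data let $K\sim Q_G$, $\Delta=K-K^*$ and $\Delta_1=\cJ\{\Sigma-S-\xi(K)\}$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $E_G\xi(K)=0$, and $E_G\|\Delta\|_F^4+E_G\|\Delta_1\|_F^4\le Cp^4$.
\item On a set $\mathcal T$ with $Q_G(\mathcal T)\ge1-(np)^{-12}$,
\[
\|\Delta_1\|\le Cd\eps,\qquad\|\Delta-\Delta_1\|_F\le C\sqrt p\,d^2\eps^2.
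\]
\item If $G=G^*$ and (B2) holds with $C_0$ large enough, then also $\|\Delta-\Delta_1\|\le\eps$ on $\mathcal T$.
\end{enumerate}
\end{lemma}

We will use one consequence without further comment. By (i) and Cauchy-Schwarz, the complement of $\mathcal T$ contributes at most $Cp^2(np)^{-6}$ to the $Q_G$-expectation of any quantity bounded by $C(1+\|\Delta\|_F^2+\|\Delta_1\|_F^2)$.

\subsection*{A4. Bias of the averaged score}

Let $K\in\cS_G$, write $\Sigma=K^{-1}$, and define $P,H,\cJ$ from $G$ and $\Sigma$. Let $e=\{i,j\}$ be a non-edge of $G$, and let $U$ be the symmetric matrix with $\langle U,V\rangle=V_{ij}$ for symmetric $V$. Define
\begin{equation}
A=\cJ(\Sigma U\Sigma),\qquad\Psi=U-A,\qquad\Lambda=\Sigma\Psi\Sigma,\qquad q(W,\tilde W)=\tr(\Lambda W\Sigma\tilde W).
\label{eq:psi}
\end{equation}
Then $P\Lambda=0$. We regard the symmetric bilinear form $q$ as an operator on $\cS_G$. Put $\beta=2\tr(H^{-1}q)$ and
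\begin{equation}
B(G,K)=\begin{cases}2\beta+2\big\langle A,\ \lambda I+K_{\rm off}/(2\tau)-a\Sigma/2\big\rangle&\text{(Bayes)},\\ \beta&(L_0),\end{cases}
\label{eq:B}
\end{equation}
where $K_{\rm off}$ is the off-diagonal part of $K$. The matrix paired with $A$ equals $\nabla\pi(K)$ when $K\in\cK$. The term $\beta$ is a second-order likelihood bias of the kind computed by \citet{cox}.

Suppose that $d$, $\|K\|$, $\|\Sigma\|$ and the norm of $H^{-1}$ are bounded. Then $\|A\|_F$ and $\|\Lambda\|_F$ are bounded. Let $(W_k)$ be the orthonormal basis of $\cS_G$ made of normalized elementary matrices. It has $O(p)$ elements, and $\sum_kW_k^2\preceq(d+1)I$. So the squared Hilbert-Schmidt norm of $q$ is at most $\sum_k\|\Lambda W_k\Sigma\|_F^2=O(1)$. Consequently
\begin{equation}
\|q\|_{\rm HS}=O(1),\qquad\|q\|_{\rm trace}=O(\sqrt p),\qquad|B(G,K)|=O(\sqrt p).
\label{eq:qnorm}
\end{equation}
These bounds remain valid for complex symmetric $K$.

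\begin{lemma}
\label{lem:bias}
Assume (B1) and $n\le p\le n^{5/4}$. Let $e$ be a non-edge of $G^*$ such that $G^*+e$ has degrees at most $7$. Then, uniformly in $K^*$,
\[
g_e=B(G^*,K^*)+O_P\big(\sqrt n+\sqrt p\,n^{-1/5}\big),
\]
and $Q_{G^*+e}(\cK)\ge1/2$ with probability tending to $1$.
\end{lemma}

\section{Proof of Theorem \ref{thm:general}}

Let $\mathcal A=\gamma\setminus t$ and $\mathcal B=t\setminus\gamma$.

Consider first the $L_0$ case, and let $\hat\theta$ maximize $F$ on $\Theta_t$. The partial derivatives of $F$ at $\hat\theta$ vanish in the coordinates of $\Theta_t$. So for $\theta\in\Theta_\gamma$,
\[
F(\theta)-F(\hat\theta)\le\sum_{j\in\mathcal A}\Big(g_j\theta_j-\frac\mu2\theta_j^2\Big)-\frac\mu2\sum_{j\in\mathcal B}m_j^2,
\]
and maximizing over $\theta_{\mathcal A}$ gives the upper bound. For the lower bound, take $\theta_j=g_j/L$ on $\mathcal A$, $\theta_j=0$ on $\mathcal B$ and $\theta_j=\hat\theta_j$ elsewhere, and use the bound $L$ on the negative Hessian.

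Consider now the Bayesian case. Let $\Phi(u,v)$ be the logarithm of the integral of $e^F$ over the coordinates shared by the two models, at $\theta_{\mathcal A}=u$ and $\theta_{\mathcal B}=v$. Then $Z_\gamma=\int e^{\Phi(u,0)}du$. Also $\rho(v)=e^{\Phi(0,v)}/Z_t$ is the marginal density of $\theta_{\mathcal B}$ under $Q_t$. Since $\nabla F$ grows at most linearly and $e^F$ has Gaussian tails, we may differentiate under the integral and integrate by parts.

Marginals of log-concave functions are log-concave \citep{prekopa}, so $\Phi+\mu|\cdot|^2/2$ is concave. By H\"older's inequality, $\Phi+L|\cdot|^2/2$ is convex. Thus, for all $u$ and $v$,
\[
\frac\mu2\le\frac{\Phi(0,v)+u'\nabla_u\Phi(0,v)-v'\nabla_v\Phi(0,v)-\Phi(u,0)}{|u|^2+|v|^2}\le\frac L2.
\]
Multiply through by $|u|^2+|v|^2$ and average over $v\sim\rho$. We have
\[
E\,\Phi(0,v)=\log Z_t+E\log\rho,\qquad E\,\nabla_u\Phi(0,v)=g_{\mathcal A},\qquad -E\,v'\nabla_v\Phi(0,v)=|\mathcal B|,
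\]
the last by integration by parts. Hence $\Phi(u,0)-\log Z_t$ lies between the two values of
\begin{equation}
E\log\rho+|\mathcal B|+u'g_{\mathcal A}-\frac\nu2\big(|u|^2+E|v|^2\big),\qquad\nu\in\{\mu,L\}.
\label{eq:avg}
\end{equation}
The covariance of $\rho$ is at most $I/\mu$ \citep{brascamp}, so
\[
|m_{\mathcal B}|^2\le E|v|^2\le|m_{\mathcal B}|^2+|\mathcal B|/\mu.
\]
Since the Gaussian maximizes entropy for a given covariance, $E\log\rho\ge\frac{|\mathcal B|}2\log\frac{\mu}{2\pi e}$. In the other direction, for every $v$,
\[
1=\int\rho(v+x)\,dx\ge\rho(v)\int e^{x'\nabla\log\rho(v)-L|x|^2/2}dx\ge\rho(v)(2\pi/L)^{|\mathcal B|/2},
\]
so $E\log\rho\le\frac{|\mathcal B|}2\log\frac L{2\pi}$. Insert these bounds in \eqref{eq:avg}, exponentiate and integrate over $u$. This gives the two products. \qed

\section{Proof of Proposition \ref{prop:gamma}}

(i) Since $\cJ\Sigma=K^*$, we have $\Gamma\ge\|K^*\|/\|\Sigma\|\ge4/b^2$. Also $\|\cJ V\|\le\|\cJ V\|_F\le b^2\|V\|_F\le b^2\sqrt p\,\|V\|$.

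(ii) Let $\tilde\Sigma$ be positive definite. For a decomposable graph, the matrix in $\cS_{G^*}$ whose inverse agrees with $\tilde\Sigma$ on the diagonal and edges is
\[
\sum_{\text{cliques }D}[\tilde\Sigma_D^{-1}]-\sum_{\text{separators }D}[\tilde\Sigma_D^{-1}],
\]
where $[\cdot]$ pads with zeros \citep[Section 5.3]{lauritzen}. Differentiating at $\Sigma$ in direction $V$ shows that $\cJ V$ is the same signed sum of the matrices $[\Sigma_D^{-1}V_D\Sigma_D^{-1}]$. Each has norm at most $b^2\|V\|/4$. A vertex lies in at most $d$ maximal cliques and at most $d$ separators, counted with multiplicity. Hence $\|\cJ V\|\le b^2d\|V\|/2$.

(iii) We use exponential weights, as in \citet{combes}. The operator $\cJ$ acts separately on connected components, so assume that $G^*$ is connected. Extend $P$ and $H$ to non-symmetric matrices by the same formulas. The bound $H\succeq4/b^2$ is unchanged.

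Fix $i$, and let $D$ be diagonal with $D_{kk}=e^{-s\dist(i,k)}$. Then $\|DK^*D^{-1}-K^*\|\le db(e^s-1)/2$. For $s=c/(2d)$, with $c$ small in terms of $b$, it follows that $\|D\Sigma D^{-1}-\Sigma\|\le4/b^3$. The operator $H_sW=P(D\Sigma D^{-1}W\Sigma)$ is then within $2/b^2$ of $H$, so its inverse has norm at most $b^2/2$. Since $H_s(DW)=D\,HW$,
\[
\|D\,\cJ V\|_F\le\tfrac12b^2\|DV\|_F\le\tfrac12b^2\|D\|_F\|V\|.
\]
This bounds the Euclidean norm of row $i$ of $\cJ V$. The claim follows, because the spectral norm of a matrix in $\cS_{G^*}$ is at most $\sqrt{d+1}$ times its largest Euclidean row norm.

(iv) The last remark also gives $\|PV\|\le\sqrt{d+1}\,\|V\|$. Suppose first that $K^*$ has unit diagonal. Then
\[
\|HW-W\|\le\sqrt{d+1}\,\|\Sigma W\Sigma-W\|\le6\sqrt{d+1}\,\|K^*-I\|\,\|W\|\le\|W\|/2,
\]
so $\Gamma\le2\sqrt{d+1}$. Replacing $K^*$ by $DK^*D$, with $D$ diagonal, replaces $\cJ V$ by $D\cJ(DVD)D$. In our case $\|D\|^2\le b/2$, so $\Gamma\le b^2\sqrt{d+1}/2\le b^2\sqrt d$. \qed

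\section{Proof of Theorem \ref{thm:pos}}

By (B2) and Proposition \ref{prop:gamma}(i), $d^2\eps$ is as small as we wish when $C_0$ is large. Work on the event of Lemma \ref{lem:lin} for $G=G^*$. On $\mathcal T$ we have $\|\Delta\|\le Cd\eps\le1/b$, so $Q_{G^*}(\cK)\ge1/2$. Parts (i) and (iii) of the lemma, together with \eqref{eq:rem}, give
\[
\|E_{G^*}\Delta-\cJ(\Sigma-S)\|\le C\eps,\qquad\|E_{G^*}R(\Delta)\|\le Cd^2\eps^2\le C\eps.
\]
Now
\[
E_{G^*}\varphi'(K)-S=(\Sigma-S)-\Sigma(E_{G^*}\Delta)\Sigma+E_{G^*}R(\Delta),
\]
so the entries of this matrix are at most $C\eps$ in absolute value. By \eqref{eq:score}, $|g_e|\le Cn\eps$ for every non-edge. Likewise $|m_e-K^*_e|\le C\eps$ for every edge. Conditions (C1) and (C2) imply $\kappa\ge C_0\eps$, so $|m_e|\ge\kappa/2$. Therefore
\[
r_e^+\le(np)^C\quad(e\notin G^*),\qquad r_e^+\le C\sqrt n\,e^{-n\kappa^2/(16b^2)}\quad(e\in G^*).
\]
Put $x_e=\omega_+r_e^+$ for non-edges and $x_e=r_e^+/\omega_-$ for edges. For $C_0$ large, (C1) and (C2) give $x_e\le(np)^{-6}$. By \eqref{eq:sandwich} and Theorem \ref{thm:general},
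\[
1-\Pi(G^*\mid\by)\le\sum_{G\ne G^*}\frac{w(G)Z_G^0}{w(G^*)Z_{G^*}^0}\le2\Big\{\prod_e(1+x_e)-1\Big\}\le4(np)^{-4}.
\]
Adding the probability $(np)^{-3}$ of the excluded event proves the theorem. Corollary \ref{cor:pos} follows from Proposition \ref{prop:gamma}, since $\kappa\le b$. \qed

\section{Proof of Theorem \ref{thm:neg}}
\label{sec:proofneg}

We construct a graph on order $n^{1+\delta}$ vertices, and a non-edge for which the bias \eqref{eq:B} is almost as large as \eqref{eq:qnorm} allows. Until Step 5, $p$ denotes the number of vertices of this graph. Let $\alpha\in(0,1/2)$ be a small constant, to be fixed in Step 4.

\subsection*{Step 1. Two families of models}

Take the complete binary tree of depth $k$ with root $o$. Write $\bar v$ for the parent of a node $v\ne o$. Let $X_v,X_v'$ (for all nodes) and $N_{v\sigma},N_{v\sigma}'$ (for $v\ne o$ and $\sigma=\pm1$) be independent standard normal variables. For a constant $\ell\ge1$, set
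\[
Y_{v\sigma}=\ell(X_{\bar v}+\sigma2^{1/4}X_v)+N_{v\sigma},\qquad
Y_{v\sigma}'=\ell(X_{\bar v}'-\sigma2^{1/4}X_v')+N_{v\sigma}'.
\]
Let $K_0=\Sigma_0^{-1}$ be the precision matrix of $(X,Y,X',Y')$. Its eigenvalues are bounded away from $0$ and $\infty$ in terms of $\ell$ only. Its non-zero off-diagonal entries join $Y_{v\sigma}$ to $X_{\bar v}$ and $X_v$, and likewise for the primed variables. They are at least $\ell$ in absolute value. The entry for $(X_{\bar v},X_v)$ cancels between the two values of $\sigma$.

Let $G^0$ consist of these edges and of the matching that joins each $Y_{v\sigma}$ to $Y_{v\sigma}'$. Let $M$ be the adjacency matrix of the matching. Let $G^1$ be $G^0$ with a new vertex $X_v''$, joined to $X_v$ and $X_v'$, for every node $v$ that is not a leaf. Let $M_1$ be the adjacency matrix of the new edges. Define
\[
K^0(z)=K_0+zM,\qquad K^1(z,z_1)=\{K^0(z)\oplus I\}+z_1M_1.
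\]
The non-edge of interest is $e=\{X_o,X_o'\}$. Both graphs have order $2^k$ vertices, and degrees at most 7 even after $e$ is added. Choose the largest $k$ for which $G^1$ has at most $n^{1+\delta}-2$ vertices.

\subsection*{Step 2. A residual with large $\ell_1$ norm}

We compute the matrix $\Lambda$ of \eqref{eq:psi} for $(G^0,K_0)$. For $x\sim N(0,\Sigma_0)$ we have $\mathrm{Cov}(x'Vx,x'Wx)=2\tr(V\Sigma_0W\Sigma_0)$. So, up to a constant, $x'\Psi x$ is the residual of the regression of $X_oX_o'$ on the squares and edge products of $G^0$. Moreover
\[
\chi_v:=\mathrm{Cov}(x'\Psi x,X_vX_v')=2\Lambda_{X_vX_v'}.
\]

The primed and unprimed variables are independent, so only the products $Y_{v\sigma}Y_{v\sigma}'$ contribute to the regression. Their half-differences over $\sigma$ are uncorrelated with $X_oX_o'$ and with all their averages over $\sigma$, so these can be dropped too. The averages are
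\[
\ell^2\big(X_{\bar v}X_{\bar v}'-\sqrt2\,X_vX_v'\big)+\tilde N_v.
\]
Here the $\tilde N_v$ are uncorrelated with each other and with all $X_uX_u'$, and have variance $s^2=\ell^2(1+\sqrt2)+1/2$.

Define the operator $T$ by $(Tf)_v=f_{\bar v}-\sqrt2f_v$ for $v\ne o$, and let $\mathbf 1_o$ be the indicator of the root. The regression coefficients $h$ minimize $|\mathbf 1_o-\ell^2T'h|^2+s^2|h|^2$, and $\chi=\mathbf 1_o-\ell^2T'h$. The normal equations give
\[
\chi=(I+\nu T'T)^{-1}\mathbf 1_o,\qquad\nu=\ell^4/s^2.
\]
The matrix $I+\nu T'T$ is positive definite with non-positive off-diagonal entries. Its inverse is therefore entrywise non-negative, and $\chi\ge0$.

Let $r=2^{1/2-\alpha}$ and $f_v=r^{\,k-\mathrm{depth}(v)}$. Then $(Tf)_v=-(\sqrt2-r)f_v$, so that
\[
(T'Tf)_v\le-(\sqrt2-r)(2/r-\sqrt2)f_v\quad\text{if $v$ is not a leaf},
\]
and $(T'Tf)_v\le2$ at the leaves. Fix $\ell$ so large that $\nu(\sqrt2-r)(2/r-\sqrt2)\ge1$. Then every entry of $(I+\nu T'T)f$ is at most $1+2\nu$. Taking the inner product with $\chi$ gives $r^k\le(1+2\nu)\sum_v\chi_v$.

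At a leaf, the equation for $\chi$ reads $(1+2\nu)\chi_v=\sqrt2\,\nu\chi_{\bar v}$, so $\chi_v\le\chi_{\bar v}$. The leaves thus carry at most two thirds of the sum, and
\begin{equation}
\sum_{v\text{ not a leaf}}\chi_v\ge cr^k\ge c\,p^{1/2-\alpha}.
\label{eq:l1}
\end{equation}

\subsection*{Step 3. One of the two graphs has a large bias}

There is $z_0>0$, depending only on $\ell$, such that $K^0$, $K^1$ and their operators $H$ have uniformly bounded inverses for complex $|z|,|z_1|\le2z_0$. This holds because $\|M\|,\|M_1\|\le2$, so these are small perturbations of the case $z=z_1=0$. We also take $z_0$ small enough that, for real $z$ and $z_1$ in this range, the eigenvalues of $K^0$ and $K^1$ are bounded below by a positive constant. Hence
\[
B^0(z)=B(G^0,K^0(z)),\qquad B^1(z,z_1)=B(G^1,K^1(z,z_1))
\]
are holomorphic on this domain. By \eqref{eq:qnorm} they are bounded there by $C\sqrt p$.

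We compare them at $z_1=0$ and real $z$, where the new variables are independent of the rest. In this case $H$ is block diagonal. One block is $\cS_{G^0}$, one consists of the new diagonal entries, and there is one block for each pair of edges at a vertex $X_v''$. So $A$, $\Psi$ and $\Lambda$ are those of $G^0$, padded with zeros, and the prior term in \eqref{eq:B} is the same for the two graphs.

The new diagonal entries contribute nothing to $\beta$. For the block of $X_v''$, let $D=\{X_v,X_v'\}$, let $u$ be the coordinate vector of $X_v''$, and write $W=ux'+xu'$ with $x$ supported on $D$. Then
\[
\langle W,HW\rangle=2x'\Sigma_Dx,\qquad q(W,W)=x'\Lambda_Dx,
\]
so the block contributes $\tr(\Sigma_D^{-1}\Lambda_D)$ to $\beta$. The diagonal of $\Lambda$ vanishes, because $P\Lambda=0$. Therefore $B^1(z,0)-B^0(z)$ equals $\Xi(z)$ in the $L_0$ case and $2\Xi(z)$ in the Bayesian case, where
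\[
\Xi(z)=2\sum_{v\text{ not a leaf}}(\Sigma_D^{-1})_{X_vX_v'}\,\Lambda_{X_vX_v'}.
\]
At $z=0$ we have $\Sigma_D=I$ and $2\Lambda_{X_vX_v'}=\chi_v$. The derivative of $(\Sigma_D^{-1})_{X_vX_v'}$ at $z=0$ is
\[
(\Sigma_0M\Sigma_0)_{X_vX_v'}=\sum_{u,\sigma}\mathrm{Cov}(X_v,Y_{u\sigma})\,\mathrm{Cov}(Y_{u\sigma}',X_v')=2\ell^2\big(2-\sqrt2\,\mathbf 1\{v\ne o\}\big)\ge1.
\]
By \eqref{eq:l1}, $\Xi'(0)\ge c\,p^{1/2-\alpha}$. Now $\partial_zB^1(0,0)$ is the average of the derivatives of $B^1(z,z)$ and $B^1(z,-z)$ at $0$. So at least one of the three functions $B^0(z)$, $B^1(z,z)$ and $B^1(z,-z)$ satisfies
\[
|\tilde B'(0)|\ge c\,p^{1/2-\alpha},
\]
where $\tilde B$ denotes that function.

\subsection*{Step 4. Edges of constant strength}

Let $\mathcal I=[z_0/4,z_0/2]$. In the disc $\{|z|<z_0\}$ slit along $\mathcal I$, the harmonic measure of $\mathcal I$ is at least a universal constant $\vartheta\in(0,1)$ on the circle $|z|=z_0/8$. By the two-constant theorem \citep[Theorem 4.3.7]{ransford}, on that circle
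\[
|\tilde B(z)|\le(C\sqrt p)^{1-\vartheta}\Big(\max_{\mathcal I}|\tilde B|\Big)^{\vartheta}.
\]
Cauchy's estimate for $\tilde B'(0)$ then gives $\max_{\mathcal I}|\tilde B|\ge c\,p^{1/2-\alpha/\vartheta}$.

Fix $\alpha=\vartheta\delta/8$. Let $K^*$ be the matrix that attains this maximum, and $G^*$ its graph, which is $G^0$ or $G^1$. Since $p$ is of order $n^{1+\delta}$ and $\delta\le1/4$,
\begin{equation}
|B(G^*,K^*)|\ge c\,p^{1/2-\delta/8}\ge c\,n^{1/2+11\delta/32}.
\label{eq:bigB}
\end{equation}
All edges of $K^*$ have strength at least $\kappa_0=\min(1,z_0/4)$. Its eigenvalues lie in $[2/b_0,b_0/2]$ for some $b_0\ge4$. Both $\kappa_0$ and $b_0$ depend only on $\delta$.

\subsection*{Step 5. Conclusion}

Since $p^{\delta/8}\le n^{5/128}$, the bias \eqref{eq:bigB} dominates the error term in Lemma \ref{lem:bias}. So, with probability tending to $1$, $g_e^2/(2L)\ge c\,n^{11\delta/16}$. By Lemma \ref{lem:bias}, \eqref{eq:sandwich} and the lower bound in Theorem \ref{thm:general},
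\[
Z_{G^*+e}^0/Z_{G^*}^0\ge r_e^-/2\ge\exp(c\,n^{11\delta/16}).
\]
Now add independent standard normal variables to reach the required dimension. The ratio above is unchanged, because the likelihood, the prior kernel and the spectral constraint all factorize over connected components. As $11/16>2/3$, we get $\Pi(G^*\mid\by)/\Pi(G^*+e\mid\by)\to0$ in probability whenever $\log(1/\omega_-)\le n^{2\delta/3}$. This proves (i), since $\Pi(G^*\mid\by)$ is bounded.

For (ii), place the weak edge $e'$ on two of the added variables. If $\log(1/\omega)\le n^{2\delta/3}$, the previous argument applies unchanged. Otherwise compare $G^*$ with $G^*-e'$, which is a problem in two variables. Let $\hat\rho$ be their sample correlation, so that $n\hat\rho^2=O_P(n^{\delta/2})$. The ratio of the unconstrained maximized likelihoods is $(1-\hat\rho^2)^{-n/2}$. Bound the numerator of the Bayes factor by a constant times its maximized likelihood. Restrict the integral in the denominator to a square of side $1/n$ around its maximizer. For either criterion this gives, with probability tending to $1$,
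\[
Z_{G^*}^0/Z_{G^*-e'}^0\le Cn^2(1-\hat\rho^2)^{-n/2}=\exp\{O_P(n^{\delta/2})\}.
\]
Hence $\Pi(G^*\mid\by)/\Pi(G^*-e'\mid\by)\to0$ in probability. In every case some other graph is more probable than $G^*$, with probability tending to $1$. \qed

\section{Proof of Lemma \ref{lem:wishart}}

The ratio $I_G/I_{G+e}$ is the density at $0$ of $K_{ij}$, where $e=\{i,j\}$, under the $G$-Wishart law for $G+e$. Let $\mathcal N$ be the set of neighbours of $i$, let $x=K_{\mathcal Ni}$, and let $V=(K_{-i,-i})^{-1}$. Put $s=K_{ii}-x'V_{\mathcal N}x=1/(K^{-1})_{ii}$.

Given $K_{-i,-i}$, the density of $(s,x)$ is proportional to $s^{a/2}e^{-s/2}e^{-x'V_{\mathcal N}x/2}$. So $s\sim\chi^2_{a+2}$, $x\sim N(0,V_{\mathcal N}^{-1})$ and $K_{ii}\sim\chi^2_{a+2+|\mathcal N|}$. The statements about $s$ and $K_{ii}$ hold at every vertex. The density at $0$ is thus $E(2\pi v)^{-1/2}$, where $v=(V_{\mathcal N}^{-1})_{jj}$.

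We have $1/v\le V_{jj}\le(K^{-1})_{jj}$, which has mean $1/a\le1$. This gives the upper bound. Also $Ev=EK_{ij}^2\le EK_{ii}K_{jj}\le(a+p+2)^2$, and Jensen's inequality gives the lower bound. \qed

\section{Proof of Lemma \ref{lem:lin}}

Each entry in the first statement has the form $\langle V,S-\Sigma\rangle$, with $V$ non-random and $\|V\|_F\le C$. By Bernstein's inequality for Gaussian quadratic forms, it exceeds $C\eps$ in absolute value with probability at most $2(np)^{-6}$. A union bound proves the statement.

In the $L_0$ case $\xi(K)=0$. In the Bayesian case, integration by parts gives $E_G\xi(K)=0$. Moreover, for $V\in\cS_G$,
\[
1=E_G\,e^{F(K+V)-F(K)}\ge E_G\,e^{\langle V,\nabla F(K)\rangle-L\|V\|_F^2/2}.
\]
So $\langle V,\xi(K)\rangle$ is sub-Gaussian with variance parameter at most $C\|V\|_F^2/n$.

(i) The entries of $\xi(K^*)$ are bounded. By \eqref{eq:mono}, $\|\Delta\|_F\le C\{p+\|\xi(K)\|_F\}$. The same bound holds for $\|\Delta_1\|_F$, and the moment bounds follow.

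(ii) Let $\mathcal T=\{\|\cJ\xi(K)\|_{\max}\le C\eps\}$. By sub-Gaussianity, it has the stated probability when $C$ is large. On it $\|\Delta_1\|\le(d+1)\|\Delta_1\|_{\max}\le Cd\eps\le1/b$. By \eqref{eq:xi} and the definition of $\Delta_1$,
\[
\xi(K^*+\Delta_1)-\xi(K)=P\{R(\Delta_1)-\tfrac2n\nabla\pi(K^*+\Delta_1)\}.
\]
By \eqref{eq:rem}, the right-hand side has Frobenius norm at most $C\sqrt p\,d^2\eps^2$. Now apply \eqref{eq:mono}.

(iii) Fix $K\in\mathcal T$. On the ball $\{W\in\cS_G:\|W-\Delta_1\|\le\eps\}$, consider the continuous map
\[
W\mapsto\Delta_1+\cJ\{R(W)-\tfrac2n\nabla\pi(K^*+W)\}.
\]
By \eqref{eq:rem}, its image lies within $C\Gamma d^2\eps^2$ of $\Delta_1$, and this is at most $\eps$ by (B2). Brouwer's theorem gives a fixed point $W$. By \eqref{eq:xi}, it satisfies $\xi(K^*+W)=\xi(K)$. So $W=\Delta$, by \eqref{eq:mono}. \qed

\section{Proof of Lemma \ref{lem:bias}}

Let $\rho=\sqrt p\,\eps^2$. Then $\eps\le\rho\le Cn^{-3/8}\log n$. Work on the events of Lemma \ref{lem:lin} for $G^*$ and for $G^*+e$. For either graph, on $\mathcal T$,
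\begin{equation}
\|\Delta\|+\|\Delta_1\|\le C\rho,\qquad\|\Delta-\Delta_1\|_F\le C\rho,\qquad\|\Delta\|_F\le C\sqrt p\,\eps.
\label{eq:norms}
\end{equation}
This proves the claim about $\cK$. From now on $G=G^*$.

By \eqref{eq:score}, $g_e=n\langle A+\Psi,E_G\varphi'(K)-S\rangle+O(1)$. Since $A\in\cS_G$ and $E_G\xi(K)=0$,
\[
n\langle A,E_G\varphi'(K)-S\rangle=2\langle A,E_G\nabla\pi(K)\rangle=2\langle A,\nabla\pi(K^*)\rangle+O(\sqrt p\,\eps),
\]
because $\nabla\pi$ is Lipschitz. Since $\langle\Psi,\Sigma\Delta\Sigma\rangle=\langle\Lambda,\Delta\rangle=0$,
\[
n\langle\Psi,E_G\varphi'(K)-S\rangle=n\langle\Psi,\Sigma-S\rangle+nE_G\langle\Psi,R(\Delta)\rangle.
\]
The first term on the right is $O_P(\sqrt n)$. For the second, use \eqref{eq:rem}, \eqref{eq:norms} and the identity $K^{-1}=\Sigma-\Sigma\Delta K^{-1}$. On $\mathcal T$ they give
\[
n\,|\langle\Psi,R(\Delta)\rangle-q(\Delta_1,\Delta_1)|\le Cn\big(\rho^2\sqrt p\,\eps+\rho^2\big)\le C\sqrt p\,n^{-1/5}.
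\]
Write $\Delta_1=\Delta_S-\cJ\xi(K)$, where $\Delta_S=\cJ(\Sigma-S)$. As $E_G\xi(K)=0$,
\[
nE_G\,q(\Delta_1,\Delta_1)=n\,q(\Delta_S,\Delta_S)+nE_G\,q(\cJ\xi,\cJ\xi).
\]
It remains to show that the first term is close to $\beta$, and that so is the second in the Bayesian case. In the $L_0$ case the second term is zero.

We have $\Delta_S=n^{-1}\sum_i\zeta_i$, where the $\zeta_i=\cJ(\Sigma-y_iy_i')$ are independent and centered, with covariance operator $2H^{-1}$. So $n\,q(\Delta_S,\Delta_S)$ has mean $\beta$. Its variance is at most
\[
2E\,q(\zeta_1,\zeta_2)^2+n^{-1}E\,q(\zeta_1,\zeta_1)^2.
\]
The first term equals $8\tr\{(H^{-1}q)^2\}$, which is bounded by \eqref{eq:qnorm}. For the second, $|q(\zeta_1,\zeta_1)|\le C\sqrt p\,\|\zeta_1\|_{\max}^2$, and the entries of $\zeta_1$ are uniformly sub-exponential. The variance is therefore at most $C(p/n)\log^4p$, and
\[
n\,q(\Delta_S,\Delta_S)=\beta+O_P(\sqrt p\,n^{-1/5}).
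\]

Finally, in the Bayesian case, integration by parts shows that the covariance operator of $\xi(K)$ is $4/n^2$ times the $Q_G$-average of the negative Hessian of $F$ on $\cS_G$. On $\mathcal T$, that negative Hessian is $W\mapsto\frac n2P(K^{-1}WK^{-1})$ plus an operator of bounded norm. By \eqref{eq:norms}, the covariance operator is $\frac2n\{H+O(\rho)\}$ in operator norm. Using the trace-norm bound in \eqref{eq:qnorm},
\[
nE_G\,q(\cJ\xi,\cJ\xi)=\beta+O(\rho\sqrt p).
\]
Collecting terms proves the lemma. \qed

\end{document}
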